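\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Classification of Nondegenerate $\Z_2$ Harmonic Functions\\ with Quadratic Growth on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the critical $\Z_2$ harmonic functions on $\R^3$ that have a smooth branching set and grow at most quadratically. The branching set need not be compact, and no asymptotic model is assumed. It must be a line, a pair of parallel lines, an ellipse or a parabola, and the function is the corresponding explicit model. In particular, the examples of Donaldson, Yan and Zhou are the only ones that depend on all three variables.

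We also show that the classification fails for $1$-forms. We construct two nondegenerate $\Z_2$ harmonic $1$-forms on $\R^3$ with smooth nonplanar branching sets. The first grows sublinearly. The second has the same scale-down limit as the parabolic model.
\end{abstract}

\tableofcontents

\section{Introduction}

A $\Z_2$ harmonic function is a harmonic function that changes sign when continued around a set of codimension two. When a family of such objects degenerates, rescaling produces a solution on Euclidean space. One therefore wants a complete list of the Euclidean solutions of slow growth. This paper gives the list in dimension three, up to quadratic growth.

\paragraph{Gauge theory and calibrated geometry.}
$\Z_2$ harmonic $1$-forms describe diverging sequences in gauge theory, and their basic regularity theory is due to Taubes \cite{Tau14}. They are related to harmonic maps into trees \cite{HWZ24}. The nondegenerate ones have a good deformation theory \cite{Don21} and generate branched deformations of special Lagrangians \cite{He23}.

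\paragraph{Euclidean models.}
Taubes and Wu \cite{TW20} found homogeneous solutions on $\R^3$ branched along four rays; their rigidity is studied in \cite{CH24,HHS26}. Donaldson \cite{Don25} and Yan \cite{Yan25} found solutions of quadratic growth branched along ellipses and ellipsoids. These are limits of Lawlor necks. Zhou \cite{Zho26} found a solution of quadratic growth branched along a parabola and identified it as a limit of special Lagrangians of Joyce \cite{Joy01}. He also proved that no solution of polynomial growth is branched along a hyperbola.

\paragraph{Uniqueness.}
The closest earlier result is due to Li, Mashayekhi and Zhang \cite{LMZ26}, who adapt the Floer-theoretic proof of the uniqueness of Lawlor necks \cite{IJO16}. In every dimension, they characterize the ellipsoidal models among solutions that have a smooth \emph{compact} branching set and are asymptotic to a \emph{nondegenerate} quadratic form. The parabolic model satisfies neither condition. Moreover, a growth bound does not by itself say that a solution is asymptotic to a polynomial.

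\medskip
We now fix the setting. Let $\Sigma\subset\R^3$ be a nonempty, smooth, properly embedded curve without boundary. It may be noncompact and may have infinitely many components. Let $\I$ be the flat real line bundle over $\R^3\setminus\Sigma$ with monodromy $-1$ around each component. A \emph{$\Z_2$ harmonic function} is a harmonic section $f$ of $\I$ with $|f|,|df|\in L^2_{\rm loc}(\R^3)$. In terms of a coordinate $t$ along $\Sigma$ and a complex normal coordinate $\zeta$, its leading term is $\Re(A(t)\zeta^{1/2})$.

\begin{definition}
We call $f$ \emph{critical} if $A\equiv0$. In that case \cite{Don21}, locally along $\Sigma$,
\begin{equation}\label{eq:exp}
f=\Re\bigl(B(t)\zeta^{3/2}\bigr)+E,\qquad |\nabla^kE|\le C|\zeta|^{9/4-k}\quad(k=0,1,2),
\end{equation}
with $B$ smooth. We call $f$ \emph{nondegenerate} if in addition $B$ has no zeros. A closed and coclosed $\I$-valued $1$-form is critical, or nondegenerate, if near each point of $\Sigma$ it is the differential of such a function.
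\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\not\equiv0$ be a critical $\Z_2$ harmonic function on $\R^3$ with $|f(x)|\le C(1+|x|^2)$. Then $f$ is nondegenerate. Write $z=x_2+ix_3$. After a Euclidean motion, a dilation and multiplication by a constant, $f$ is one of the following:
\begin{enumerate}
\item $\Re z^{3/2}$, branched along a line;
\item $\Re\int_1^z\sqrt{s^2-1}\,ds$, branched along two parallel lines;
\item a Donaldson--Yan function, branched along an ellipse;
\item Zhou's function, branched along the parabola $\{x_3=0,\ 2x_1=x_2^2\}$.
\end{enumerate}
\end{theorem}

In the language of \cite{Zho26}, the growth hypothesis says that the order at infinity $d_\infty(f)$, the limit of the Almgren frequency of $f$, is at most $2$.

\begin{corollary}
If $f\not\equiv0$ is critical and $d_\infty(f)\le2$, then $\Sigma$ is a plane conic, possibly degenerate, and $d_\infty(f)\in\{3/2,2\}$.
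\end{corollary}

The proof uses the existence of a global primitive $f$, and it has to. Our second result gives new Euclidean models for $1$-forms.

\begin{theorem}\label{thm:examples}
There are nondegenerate $\Z_2$ harmonic $1$-forms $v$ and $v'$ on $\R^3$, with smooth branching sets that lie in no plane, such that:
\begin{enumerate}
\item $|v|=O(|x|^{\gamma})$ for some $\gamma<1$, and every scale-down limit of $v$ is branched along four rays;
\item $|v'|=O(|x|)$, and the scale-down limit of $v'$ is a multiple of $d(x_2^2-x_3^2)$.
\end{enumerate}
\end{theorem}

We do not classify the $1$-forms of linear growth, and we do not treat singular branching sets or higher dimensions.

Section 2 shows that a scale-down limit of $df$ is linear, or is branched along a line, or is branched along four rays. Section 3 excludes four rays. Such a cone carries exactly seven harmonic sections of degree at most that of $f$, whereas $f$ and its derivatives along infinitesimal similarities give eight. Section 4 treats linear limits. We prove that $\R^3$ retracts onto the nodal set of $f$, deduce that the nodal domains can be coloured with three colours, and use the colouring to find a mirror plane containing $\Sigma$. This reduces the question to the thin obstacle problem, which we solve in Section 5. Section 6 proves Theorem~\ref{thm:examples}.

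Several tools are borrowed. The count of nodal domains on the sphere follows the method of \cite{HHT10}, and the decomposition into lunes follows \cite{MR91}. The determinant argument in Section 3 is that of \cite{CM97,Li97}. Three-ball inequalities of the kind used here go back to \cite{Sim83}, and the comparison of coloured functions to \cite{GS92,CTV05}. Compact contact sets in the thin obstacle problem with quadratic growth were classified in \cite{EY23}. Paraboloids in the classical obstacle problem were characterized in \cite{EFW25}, also by matching a solution with an explicit family.

\section{Scale-down Limits}

In this section $v\not\equiv0$ is a critical $\Z_2$ harmonic $1$-form with $|v|\le C(1+|x|)$. It need not be exact.

If $w$ is a locally bounded harmonic section of $\I$, then $|w|$ is subharmonic on $\R^3$, because $\Sigma$ is polar. The same holds for $|v|$. Together with the Caccioppoli inequality, this shows that the differential of the function in Theorem~\ref{thm:main} satisfies the bound above.

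\subsection{The frequency function}

Let $h(x,r)^2$ be the mean of $|v|^2$ over $\partial B_r(x)$, and put $N(x,r)=r\partial_r\log h(x,r)$. Almgren's monotonicity formula holds for $v$ \cite{Tau14,LMZ26}:
\begin{equation}\label{eq:mono}
r\partial_rN=\frac{2\int_{\partial B_r(x)}|r\partial_rv-Nv|^2}{\int_{\partial B_r(x)}|v|^2}.
\end{equation}
The limit $\gamma=\lim_{r\to\infty}N(x,r)$ does not depend on $x$. We have $N\le\gamma\le1$ and $|v|\le C(1+|x|)^\gamma$. The next observation also appears in \cite{LMZ26}.

\begin{lemma}\label{lem:nondeg}
The form $v$ is nondegenerate and has no zeros outside $\Sigma$. Moreover $\gamma\ge1/2$, and if $\gamma=1/2$ then $v$ is homogeneous and $\Sigma$ is a line.
\end{lemma}

\begin{proof}
If $B$ vanished at $p\in\Sigma$, then \eqref{eq:exp} would give $N(p,0+)\ge5/4$, which is impossible. Hence $N(p,0+)=1/2$ on $\Sigma$. If $\gamma=1/2$, then $v$ is homogeneous about $p$ by \eqref{eq:mono}, and a smooth curve that is a cone is a line. If $v(x)=0$ with $x\notin\Sigma$, then $N(x,\cdot)\equiv1$. So $v$ is homogeneous about $x$ and unbranched near $x$, which forces $\Sigma=\emptyset$.
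\end{proof}

Regard $v$ as a continuous map into $\R^3/\pm$. Since $N\ge1/2$ at points of $\Sigma$, a bound for $|v|$ on $B_2$ gives $|v|\le C\dist(\cdot,\Sigma)^{1/2}$ on $B_{3/2}$. With interior gradient estimates this yields
\begin{equation}\label{eq:holder}
[v]_{C^{1/2}(B_1)}\le C\sup_{B_2}|v|.
\end{equation}
Put $v_{x,r}=v(x+r\,\cdot)/h(x,r)$, and let $\V$ be the closure of the set of all $v_{x,r}$ under locally uniform convergence. By \eqref{eq:holder} and $N\le1$, the set $\V$ is compact.

Away from the zeros of a limit the convergence is smooth. There the line bundles are identified by choosing the sign for which the forms are close. For each member of $\V$, the function $\log h$ is convex in $\log r$ with slope at most $1$, and its rescalings again lie in $\V$.

If $w\in\V$ has $h(0,r)=r^{\sigma}$ for all $r$, then \eqref{eq:mono}, applied to an approximating sequence, shows that $w$ is homogeneous of degree $\sigma$. We call $w$ a \emph{cone} if $\sigma>0$. The \emph{scale-down limits} of $v$ are the limits of $v_{0,r}$ as $r\to\infty$. They are cones of degree $\gamma$. Likewise, the blow-ups of a member of $\V$ at one of its zeros are cones.

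\begin{lemma}\label{lem:finite}
A cone that is invariant under translation in $x_1$ has the form $\Re(cz^{\sigma}dz)$ with $\sigma\in\{1/2,1\}$. Every cone has finitely many zeros on $\Sph$.
\end{lemma}

\begin{proof}
In the invariant case, work on a maximal sector where the cone does not vanish. Its $dx_1$ component is constant by closedness, hence zero. The rest is $\Re(cz^\sigma dz)$. The norm of this form does not depend on the angle, so the sector is the whole punctured plane and $2\sigma\in\Z$.

Suppose that zeros $p_j\in\Sph$ of a cone accumulate at $p$. Blow up at $p$ at the scales $|p_j-p|$. The limit is invariant under translation by $p$ and has a zero off its axis. This contradicts the first part.
\end{proof}

\subsection{Homogeneous models}

Consider a nonempty finite set of branch points on $\Sph$, and the Laplacian on $W^{1,2}$ sections of the line bundle with monodromy $-1$ around each of them. We say that an eigensection has \emph{degree} $d>0$ if its eigenvalue is $d(d+1)$. It then extends to a homogeneous harmonic section of degree $d$. Eigenvalues are counted with multiplicity.

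\begin{lemma}\label{lem:lunes}
If the branch points lie on a great circle, at most two eigenvalues lie in $[0,2]$. If there are four branch points, at most three do.
\end{lemma}

\begin{proof}
Suppose that $\Sph$ is divided into $k$ lunes of angle at most $\pi$ with no branch point in their interiors. The first nonzero Neumann eigenvalue of such a lune is $2$, and the corresponding eigenfunctions are linear. If $k+1$ eigenvalues were at most $2$, some nonzero combination of the eigensections would have mean zero on each lune. It would then be an eigensection with eigenvalue $2$ that is linear on each lune. By analytic continuation it would be single-valued, a contradiction. Two hemispheres give the first claim.

For four points, choose a nontrivial relation $\sum c_jp_j=0$. Suppose first that three coefficients, say $c_2,c_3,c_4$, are all nonnegative or all nonpositive. Take $\pm p_1$ as poles. The projections of $p_2,p_3,p_4$ to the equatorial plane then contain $0$ in their convex hull. Otherwise we may assume $c_1,c_2>0>c_3,c_4$. Take the poles on the line spanned by $c_1p_1+c_3p_3=-(c_2p_2+c_4p_4)$. Then $p_1,p_3$ lie on one meridian and $p_2,p_4$ on another. In both cases the four points lie on three closed meridians whose consecutive angles are at most $\pi$.
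\end{proof}

\begin{proposition}\label{prop:cones}
A cone $w$ of degree $\sigma$ is of one of the following types.
\begin{enumerate}
\item $w=dq$ for a harmonic quadratic form $q$, and $\sigma=1$.
\item After a rotation $w=\Re(cz^{1/2}dz)$, and $\sigma=1/2$.
\item $w$ is branched along four rays that span $\R^3$. It is nondegenerate along them and has no other zeros. Its three components form a basis of the first eigenspace on $\Sph$, and $\sigma<0.95$.
\end{enumerate}
\end{proposition}

We call the cones of the last type \emph{four-ray cones}.

\begin{proof}
We have $w=d\phi$ with $\phi=x\cdot w/(\sigma+1)$. By separation of variables, $\phi$ has leading term $\Re(c\zeta^{k/2})$ at a zero $p\in\Sph$ of $w$, with $c\ne0$ and $k\geq3$. The frequency of $w$ at $p$ is $k/2-1\le\sigma\le1$. If $k=4$, then $w$ is also homogeneous about $p$. It is then translation invariant, and linear by Lemma~\ref{lem:finite}. If $w$ has no zeros on $\Sph$, it is single-valued and again linear. So assume that it has $2l>0$ zeros on $\Sph$, all with $k=3$.

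The nodal set of $\phi$ on $\Sph$ is a trivalent graph with $2l$ vertices, together with some circles. By Euler's formula there are at least $l+2$ nodal domains. Each has first Dirichlet eigenvalue $(\sigma+1)(\sigma+2)\le6$. The cap $\{x_3>1/\sqrt3\}$ has first eigenvalue $6$ and covers more than one fifth of the sphere. By the Faber--Krahn inequality on $\Sph$ there are at most four nodal domains. Hence $l\le2$.

The components of $w$ are eigensections with eigenvalue $\sigma(\sigma+1)\le2$. If they are linearly dependent, then $w$ is translation invariant and of type 2. Otherwise Lemma~\ref{lem:lunes} shows that the branch points lie on no great circle, so that $l=2$, and that the components span the first eigenspace.

The double cover of $\Sph$ is then a torus of area $8\pi$ whose first nonzero eigenvalue is $\sigma(\sigma+1)$. Nadirashvili \cite{Nad96} proved that $\lambda_1\cdot\mathrm{Area}\le8\pi^2/\sqrt3$ for every metric on the torus. By approximation this holds also when the conformal factor has isolated zeros. So $\sigma(\sigma+1)\le\pi/\sqrt3$, which gives $\sigma<0.95$.
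\end{proof}

\section{Branching Sets Asymptotic to Four Rays}

\subsection{The spectrum of the singular model}

\begin{proposition}\label{prop:seven}
Let $d\phi$ be a four-ray cone of degree $\gamma$, with $\phi$ homogeneous of degree $\alpha=\gamma+1$. The degrees $d_1\le d_2\le\cdots$ of the eigensections on $\Sph$ satisfy
\[
d_1=d_2=d_3=\gamma,\qquad d_4=\dots=d_7=\alpha,\qquad d_8>\alpha .
\]
The eigenspace of degree $\alpha$ is spanned by $\phi$ and the sections $(k\times x)\cdot\nabla\phi$, $k\in\R^3$.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_4$ be the branch points. If $k\neq0$, then $k\times p_j\ne0$ for some $j$, and $(k\times x)\cdot\nabla\phi$ has a nonzero $\zeta^{1/2}$ term at $p_j$. So the listed sections span a space of dimension four. It remains to show that the number $n$ of degrees $d_i\le\alpha$ is at most $7$.

Let $W$ be the span of the restrictions to $\Sph$ of the following $\I$-valued vector fields:
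\begin{itemize}
\item[(a)] $\nabla\psi$, where $\psi$ is a homogeneous harmonic section of degree $d\le\alpha$;
\item[(b)] $x\times\nabla\psi$, where $\psi$ is a homogeneous harmonic section of degree $\gamma$;
\item[(c)] the harmonic $1$-forms of the torus that doubly covers $\Sph$, pulled back by radial projection.
\end{itemize}
The forms in (c) are odd under the covering involution, so they are indeed $\I$-valued. The Cartesian components of these fields are harmonic and homogeneous, of degree $d-1$, $\gamma$ and $-1$ respectively. Away from the $p_j$ they therefore satisfy $-\Delta_{\Sph}w=\mu w$ with
\[
\mu=d(d-1),\qquad\mu=\lambda:=\gamma(\gamma+1),\qquad\mu=0 .
\]
In all cases $\mu\le\lambda$. In (a), equality holds only for $d=\alpha$.

The three families lie in $L^2(\Sph)$ and are mutually orthogonal, by the Hodge decomposition on the torus. Fields of type (a) that come from orthogonal eigensections are orthogonal too. Hence $\dim W=n+3+2$.

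Near $p_j$, every $w\in W$ has the form $\Re(b_j\zeta^{-1/2}d\zeta)+O(|\zeta|^{1/2})$ with $b_j\in\mathbb C$, and the remainder has gradient $O(|\zeta|^{-1/2})$. Let $W_0$ be the subspace on which all four $b_j$ vanish. Then
\[
\dim W_0\ge n+5-8=n-3 .
\]
For $w\in W_0$ we may integrate by parts, and the orthogonality gives
\[
\int_{\Sph}|\nabla w|^2=-\int_{\Sph}w\cdot\Delta w\le\lambda\int_{\Sph}|w|^2 .
\]
Since $\lambda$ is the first eigenvalue, equality holds. This has two consequences. First, the components of $w$ lie in the first eigenspace, so $w=M\nabla\phi$ for a constant matrix $M$. Second, $w$ involves only fields with $\mu=\lambda$. These are homogeneous of degree $\gamma$ and divergence free. Therefore $\operatorname{tr}(S\nabla^2\phi)=0$, where $S$ is the symmetric part of $M$.

Near $p_j$ the leading term of $\nabla^2\phi$ is $\Re(c\,\zeta^{-1/2}d\zeta^2)$ with $c\ne0$. It follows that the restriction of $S$ to the plane $p_j^\perp$ is a multiple of the metric. By interlacing, the multiple is the middle eigenvalue $s$ of $S$. The $p_j$ span $\R^3$, so the quadratic form $S-sI$ vanishes on three distinct planes and is zero. Thus $M$ is a scalar plus a skew matrix, and $\dim W_0\le4$. Hence $n\le7$.
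\end{proof}

\subsection{Global nonexistence}

From here to the end of Section 5, $f$ is as in Theorem~\ref{thm:main} and $v=df$. We write $m(g;x,r)^2$ for the mean of $|g|^2$ over $B_r(x)$, and omit $x$ when it is the origin.

\begin{proposition}\label{prop:nofour}
Either $\gamma=1/2$ or $\gamma=1$.
\end{proposition}

\begin{proof}
Otherwise every scale-down limit is a four-ray cone of degree $\gamma$. Put $\alpha=\gamma+1$ and $\tau=3\gamma+5\alpha$. Consider the eight locally bounded harmonic sections
\[
\partial_if,\qquad (e_i\times x)\cdot\nabla f\quad(i=1,2,3),\qquad f,\qquad x\cdot\nabla f .
\]

Suppose that they are linearly independent. Let $D(r)$ be their Gram determinant for the mean over $B_r$. Then $0<D(r)\le Cr^{2\tau}$ for $r\geq1$. So there are $r_j\to\infty$ with $D(2r_j)\le(4^{\tau}+o(1))D(r_j)$. Choose a basis $w_1,\dots,w_8$ that is orthonormal on $B_{r_j}$ and orthogonal on $B_{2r_j}$. By subharmonicity the numbers $m(w_i;2r_j)$ are at least $1$, and their product is at most $2^\tau+o(1)$.

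After rescaling, a subsequence converges to locally bounded harmonic sections $w_i^\infty$ on $B_2$, of the line bundle of a four-ray cone. They are orthonormal on $B_1$, and $\prod_i m(w_i^\infty;2)\le2^\tau$. Expand them in homogeneous harmonic sections that are orthonormal on $B_1$. In that basis the mean over $B_2$ is a diagonal form with entries $4^{d_i}$. Hadamard's inequality, the min-max principle and Proposition~\ref{prop:seven} give
\[
\prod_im(w_i^\infty;2)\ge2^{d_1+\dots+d_8}>2^\tau,
\]
a contradiction.

So there is a nontrivial relation $(cx+k\times x+e)\cdot\nabla f=c'f$. In a scale-down limit it becomes $(cx+k\times x)\cdot\nabla\phi=c'\phi$. By Proposition~\ref{prop:seven}, $k=0$ and $c'=c\alpha$. If $c=0$, then $e\neq0$ and $e\cdot\nabla\phi=0$, which contradicts Proposition~\ref{prop:cones}. Hence $f$ is homogeneous about $-e/c$. Its branching set then consists of four rays and is not a smooth curve.
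\end{proof}

If $\gamma=1/2$, Lemma~\ref{lem:nondeg} and Proposition~\ref{prop:cones} give case 1 of Theorem~\ref{thm:main}.

Suppose that $\gamma=1$ and that $f$ is invariant in some direction, say $x_1$. Then $(\partial_zf)^2$ is an entire function of $z$ with quadratic growth and simple zeros. After a similarity it equals $c(z^2-1)$. Since $f$ vanishes at both $z=1$ and $z=-1$, we have $\Re\int_{-1}^1\sqrt{c(z^2-1)}\,dz=0$. So $c>0$, and this is case 2.

\section{Planar Branching Sets}

In Sections 4 and 5 we assume that $\gamma=1$ and that the space $U=\{e\cdot\nabla f:e\in\R^3\}$ has dimension three. Every scale-down limit of $v$ is linear. The aim of this section is to show that $\Sigma$ lies in a plane of symmetry of $f$.

\subsection{A gradient inequality}

We say that $g$ satisfies $(T_s)$ at $(x,r)$ if
\[
m(g;x,r)\ge2^sm(g;x,r/2)\quad\Longrightarrow\quad m(g;x,2r)\ge2^sm(g;x,r).
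\]

\begin{lemma}\label{lem:three}
Let $s>0$ be a non-integer. If $v_{x,r}$ is sufficiently close in $\V$ to a linear form, then every locally bounded harmonic section of $\I$ satisfies $(T_s)$ at $(x,r)$.
\end{lemma}

\begin{proof}
Otherwise there are rescaled forms converging to a linear form $dq$, and sections $w_j$ with $m(w_j;1)=1$, $m(w_j;1/2)\le2^{-s}$ and $m(w_j;2)\le2^s$. The $w_j$ are locally uniformly bounded in $B_2$. The set $\{dq=0\}$ is a point or a line, and away from it the bundles become trivial. So a subsequence converges in $L^2_{\rm loc}(B_2)$ to a harmonic function $w$ satisfying the same three conditions. Write $m(w;r)^2=\sum_k c_k^2r^{2k}$. Then $\sum c_k^2=1$ and $\sum c_k^2(4^{k-s}+4^{s-k})\le2$, which is impossible.
\end{proof}

Fix $r_0$ such that $(T_{1/2})$ and $(T_{3/2})$ hold at $(0,r)$ for $r\ge r_0$. A nonzero $w\in U$ grows at most linearly, so $m(w;2r)<2^{3/2}m(w;r)$ for all $r\ge r_0$. Consequently:
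\begin{equation}\label{eq:affine}
\parbox{0.85\textwidth}{if $w_j\in U\setminus\{0\}$ and $R_j\to\infty$, then a subsequence of $w_j(R_j\,\cdot)/m(w_j;R_j)$ converges in $L^2_{\rm loc}$ to a nonzero affine function.}
\end{equation}

\begin{proposition}\label{prop:loj}
There is $c>0$ such that $|df|\ge c\,(1+|x|)^{-1/2}\min\{1,|f|^{1/2}\}$ on $\R^3$.
\end{proposition}

\begin{proof}
On compact sets this follows from Lemma~\ref{lem:nondeg} and \eqref{eq:exp}. It therefore suffices to prove it along a subsequence of any given sequence $x_j\to\infty$ outside $\Sigma$. Call the radii $2^kr_0$, $k\geq 0$, dyadic. Choose dyadic $R_j$ such that $x_j/R_j\to x_\infty\ne0$. Put $\rho_j=\dist(x_j,\Sigma)\le CR_j$, and let $\theta>0$ be a small constant.

\medskip\noindent\textbf{Case 1: $|v(x_j)|\ge\theta h(x_j,\rho_j)$.}
Integrating from the nearest point of $\Sigma$ gives $|f(x_j)|\le C\rho_jh(x_j,\rho_j)$. The ratio $h(x_j,r)/r$ is nonincreasing in $r$, and $h(x_j,CR_j)\ge c$. Hence $\rho_j\le CR_jh(x_j,\rho_j)$. It follows that $|f(x_j)|\le C\theta^{-2}R_j|v(x_j)|^2$.

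\medskip\noindent\textbf{Case 2: $|v(x_j)|<\theta h(x_j,\rho_j)$.}
We first show that $(T_{1/4})$ holds at $(x_j,r)$ for every $r>0$. For $r\le\rho_j/2$ this is the log-convexity of the means of an ordinary harmonic function. For $r\le\rho_j$, expansion in spherical harmonics gives
\[
N(x_j,r)\ge1-|v(x_j)|^2/h(x_j,r)^2 .
\]
Since $h(x_j,\sqrt\theta\rho_j)\ge\sqrt\theta\,h(x_j,\rho_j)$, we obtain $1-\theta\le N(x_j,r)\le1$ for all $r\ge\sqrt\theta\rho_j$. If $\theta$ is small, $v_{x_j,r}$ is therefore close to a cone of degree one for every $r\ge\rho_j/2$. Such cones are linear, so Lemma~\ref{lem:three} applies.

Next we find $w_j=e_j\cdot\nabla f$, with $|e_j|=1$, whose limit in \eqref{eq:affine} does not vanish at $x_\infty$. If some nonzero $w\in U$ satisfies $m(w;2r)\le\sqrt2\,m(w;r)$ for all dyadic $r$, its limit is a nonzero constant, and we take $w_j=w$. If not, $(T_{1/2})$ and compactness of the unit sphere of $U$ give $m(w;2r)\ge\sqrt2\,m(w;r)$ for all $w\in U$ and all large dyadic $r$. Then every limit in \eqref{eq:affine} along $R_j$ vanishes at the origin. Bases of $U$ that are orthonormal on $B_{R_j}$ therefore converge to a basis of the linear functions. One member of this basis is nonzero at $x_\infty$.

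Since $\dim U=3$, we have $m(w_j;R_j)\ge m(w_j;1)\ge c$. So for a small fixed $\kappa>0$ and large $j$,
\[
m(w_j;x_j,2\kappa R_j)<2^{1/4}m(w_j;x_j,\kappa R_j),\qquad m(w_j;x_j,\kappa R_j)\ge c .
\]
By $(T_{1/4})$, the first inequality persists at every radius $2^{-k}\kappa R_j$, $k\geq 0$. Let $r$ be the largest of these radii with $2r\le\rho_j$. Then $m(w_j;x_j,r)\ge c(\rho_j/R_j)^{1/4}$. On $B_{2r}(x_j)$ the section $w_j$ is an ordinary harmonic function, so
\[
\sqrt2\,m(w_j;x_j,r)^2>m(w_j;x_j,2r)^2\ge4m(w_j;x_j,r)^2-3w_j(x_j)^2 .
\]
Thus $|v(x_j)|\ge c(\rho_j/R_j)^{1/4}$. Finally $|f(x_j)|\le C\rho_jR_j$, and so $|v(x_j)|\ge cR_j^{-1/2}|f(x_j)|^{1/4}$.
\end{proof}

\subsection{Colouring the nodal domains}

Let $X=\{|f|=0\}$, which contains $\Sigma$. By Lemma~\ref{lem:nondeg}, $X\setminus\Sigma$ is a smooth surface, whose pieces we call \emph{walls}. By \eqref{eq:exp}, near a point of $\Sigma$ the set $X$ consists of three walls meeting along $\Sigma$, and its complement consists of three sectors.

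\begin{proposition}\label{prop:colour}
The components of $\R^3\setminus X$ can be coloured with three colours so that the two sides of every wall have different colours.
\end{proposition}

\begin{proof}
Along the flow of $-\nabla|f|/|df|^2$ on $\R^3\setminus X$, the function $|f|$ decreases at unit rate. By Proposition~\ref{prop:loj} the speed is at most $C(1+|x|)\max\{1,|f|^{-1/2}\}$. By Gronwall's inequality, the trajectory from $x$ stays bounded and ends at a point $\pi(x)\in X$. If $|f(x)|\le1$, its length is at most $C(1+|x|)|f(x)|^{1/2}$. As in the argument of \L ojasiewicz, the flow therefore defines a deformation retraction of $\R^3$ onto $X$. In particular $X$ is connected and simply connected.

Define a three-sheeted covering of $X$ as follows. Near a point of $\Sigma$, its sheets are labelled by the three sectors. Near a point of a wall, they are labelled by the two sides and one extra symbol. On overlaps, the extra symbol is matched with the sector that does not touch the wall. This covering is trivial, and we take its three sheets as the colours.

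Give $x\notin X$ the colour of the side or sector through which its trajectory arrives at $\pi(x)$. By the length estimate, nearby trajectories end in the same chart and the same sector. So the colour is locally constant. For the same reason, a point close to $X$ receives the colour of the side or sector that contains it.
\end{proof}

Call the colours $0,+,-$. Let $u_i$ equal $|f|$ on the region of colour $i$ and $0$ elsewhere. We call $u=(u_0,u_+,u_-)$ a \emph{coloured function}. We use the same term for the images of such triples under similarities, positive multiples and permutations of the colours, and for harmonic quadratic forms coloured as in Proposition~\ref{prop:colour}. Put
\[
F=u_0-u_+-u_-,\qquad d(u,\tilde u)=\sum_i|u_i-\tilde u_i| .
\]

\begin{lemma}\label{lem:sub}
For any two coloured functions, $d(u,\tilde u)$ is subharmonic.
\end{lemma}

\begin{proof}
The function $b_i=2u_i-|f|$ is harmonic off $X$ and across the walls that border colour $i$. Near the other walls it equals $-|f|$. The remaining points form a polar set, so $b_i$ is superharmonic. If $d(u,\tilde u)>0$ at a point, we may assume that $\tilde u_i>u_i$ there for some $i$. Nearby, $\tilde u_i$ is harmonic and $d(u,\tilde u)=\tilde u_i-b_i$.
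\end{proof}

We shall use the following consequence of the mean value inequality several times:
\begin{equation}\label{eq:thin}
\parbox{0.85\textwidth}{a subharmonic function $g\ge0$ of polynomial growth with $|\{g>0\}\cap B_r|=o(r^3)$ vanishes identically.}
\end{equation}
Indeed, such a function satisfies $\sup_{B_{r/2}}g\le o(1)\sup_{B_r}g$.

Let $\Q$ be the set of coloured harmonic quadratic forms $q$ such that $m(q;1)=1$, $q$ has exactly one negative eigenvalue, $\{q>0\}$ has colour $0$, and the two components of $\{q<0\}$ have colours $+$ and $-$. This set is compact and includes forms of rank two.

\begin{lemma}\label{lem:Q}
After renaming the colours, every limit of $u(r\,\cdot)/m(f;r)$ as $r\to\infty$ lies in $\Q$.
\end{lemma}

\begin{proof}
The limits are coloured quadratic forms, and they make up a connected set. A form of rank three has three nodal domains, one of which is adjacent to both of the others. A form of rank two has four, arranged in a cycle. So a coloured form either omits a colour, or lies in $\Q$ after a uniquely determined colour is renamed $0$. This divides the normalized coloured forms into six disjoint compact sets, and all the limits lie in one of them. Since $\Sigma\ne\emptyset$, each subharmonic function $u_i$ is nonzero. By \eqref{eq:thin}, no colour is omitted.
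\end{proof}

\subsection{Reflection symmetry}

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item Let coloured functions $u^j,\tilde u^j$ converge uniformly on a ball to the same $q\in\Q$. Let $\delta_j>0$ be such that $d(u^j,\tilde u^j)/\delta_j$ is bounded in $L^2$. Then a subsequence of $(F^j-\tilde F^j)/\delta_j$ converges to a harmonic function $w$, in $L^2_{\rm loc}$ and locally uniformly off $\{dq=0\}$. Moreover $d(u^j,\tilde u^j)/\delta_j\to|w|$ in the same sense.
\item For $s\in\{3/2,5/2\}$, the function $d(u,\tilde u)$ satisfies $(T_s)$ at $(0,r)$ whenever, for some $c>0$, both $cu(r\,\cdot)$ and $c\tilde u(r\,\cdot)$ are sufficiently close on $B_2$ to the same member of $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:holder} the gradients converge as well. So on compact subsets of $\{dq\ne0\}$ there are eventually no branch points, and every wall separates colour $0$ from the same colour as in the limit. On such sets $F^j$ and $\tilde F^j$ are harmonic and $d(u^j,\tilde u^j)=|F^j-\tilde F^j|$. By Lemma~\ref{lem:sub} the quotients are locally bounded on the whole ball. Since $\{dq=0\}$ is polar, the first part follows. The second follows from the first as in Lemma~\ref{lem:three}.
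\end{proof}

We do not yet know that the scale-down limit is unique. For this reason the next proof chooses the mirror at a large finite scale.

\begin{proposition}\label{prop:reflect}
Let $q=\sum a_ix_i^2\in\Q$ be a scale-down limit of $u$. Suppose that $a_l\ne0$ and that $a_l\ne a_i$ for $i\ne l$. Then $u$ is invariant under reflection in a plane whose normal can be taken arbitrarily close to $e_l$. The reflection exchanges the colours $\pm$ if $a_l<0$, and preserves the colours if $a_l>0$.
\end{proposition}

\begin{proof}
For a plane $\Pi$ let $\rho_\Pi$ be the reflection in $\Pi$. Let $u^\Pi$ be $u\circ\rho_\Pi$, with the colours $\pm$ exchanged if $a_l<0$. Choose $R_j\to\infty$ with $F^j:=F(R_j\,\cdot)/m(f;R_j)\to q$.

The harmonic polynomials of degree at most two that are odd in $x_l$ are spanned by $x_l$ and $x_ix_l$, $i\ne l$. Consider the three integrals of $q-q\circ\rho_\Pi$ against these polynomials over $B_1$, as a function of $\Pi$. This function has a nondegenerate zero at $\{x_l=0\}$. Indeed, translating the plane changes $q-q\circ\rho_\Pi$ at first order by a nonzero multiple of $a_lx_l$, and tilting it towards $e_i$ gives a nonzero multiple of $(a_i-a_l)x_ix_l$. By degree theory there are planes $\Pi_j\to\{x_l=0\}$ for which the three integrals of $F^j-F^j\circ\rho_{\Pi_j}$ vanish.

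Put $g_j=d(u,u^{R_j\Pi_j})$. We claim that for large $j$,
\begin{equation}\label{eq:start}
m(g_j;2R_j)\ge2^{5/2}m(g_j;R_j).
\end{equation}
If not, Lemma~\ref{lem:diff} gives a harmonic function $w\not\equiv0$ with $m(w;2)\le2^{5/2}m(w;1)$. It is odd in $x_l$ and orthogonal to the three polynomials, so it vanishes to order three at $0$. But then $m(w;2)\ge8m(w;1)$.

Suppose that $g_j\not\equiv0$ for infinitely many $j$, and set $E_j(r)=m(g_j;r)/m(f;r)$. By Lemmas~\ref{lem:sub}, \ref{lem:Q} and \ref{lem:diff}, there is $\varepsilon>0$ such that $g_j$ satisfies $(T_{5/2})$ at $(0,r)$ whenever $r$ is large and $E_j(4r)\le\varepsilon$. So \eqref{eq:start} propagates along the radii $2^kR_j$ for as long as this bound holds. Since $g_j$ grows at most quadratically, there is a first radius $r_j=2^kR_j$ with $E_j(r_j)>\varepsilon$. We have $r_j/R_j\to\infty$, because $E_j(tR_j)\to0$ for each fixed $t$. Hence
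\[
m(g_j;r_j/4)\ge2^{5/2}m(g_j;r_j/8).
\]
On the other hand, a subsequence of $g_j(r_j\,\cdot)/m(f;r_j)$ converges to the distance between two coloured quadratic forms. This limit is nonzero and homogeneous of degree two. So the ratio of the two means above tends to $4$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:signorini}
After a Euclidean motion, $F$ solves the thin obstacle problem for $\Pi=\{x_3=0\}$. That is, $F$ is even in $x_3$, superharmonic, nonnegative on $\Pi$, and harmonic outside $\Lambda=\Pi\cap\{F=0\}$. The set $\Lambda$ contains $\Sigma$ and has nonempty interior in $\Pi$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:reflect} to the negative eigenvalue, and move the mirror to $\Pi$. On $\Pi$ we have $u_+=u_-$, so both vanish. In each scale-down limit the region of colour $+$ lies on one side of $\Pi$. By connectedness it is always the same side, say $x_3>0$. Then \eqref{eq:thin} shows that $u_+\mathbf 1_{\{x_3<0\}}=0$. So only two colours occur in each open half-space, and all walls between $+$ and $-$ lie in $\Pi$. There is such a wall at each point of $\Sigma$.
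\end{proof}

For two functions of this kind with the same plane, $d(u,\tilde u)=|F-\tilde F|$. Both $(F-\tilde F)^+$ and $(F-\tilde F)^-$ are then subharmonic.

\section{Elliptic and Parabolic Branching Sets}

\subsection{The contact set}

\begin{lemma}
The function $F$ is convex in every direction parallel to $\Pi$. In particular, $\Lambda$ is convex.
\end{lemma}

\begin{proof}
For $e\in\Pi$ put $w(x)=F(x+e)+F(x-e)-2F(x)$. This function is nonnegative on $\Lambda$ and superharmonic outside it, so $w^-$ is subharmonic. Off $\Pi$ we have $w^-(x)\le\int_{-1}^1(\partial_e^2F)^-(x+te)\,dt$.

The mean of $|\nabla v|^2$ over $B_R$ is bounded as $R\to\infty$, because $N\le1$ and $h(0,R)\le CR$. The functions $R^{-2}F(R\,\cdot)$ subconverge, smoothly off a line, to quadratic forms that are nonnegative on $\Pi$. Hence the mean of $(\partial_e^2F)^-$ over $B_R\setminus\Pi$ tends to zero. The mean value inequality gives $w^-\equiv0$.
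\end{proof}

\begin{proposition}\label{prop:ellipse}
If $\Lambda$ is bounded, then $f$ is a Donaldson--Yan function.
\end{proposition}

\begin{proof}
We have $F=P+V$. Here $P$ is a harmonic polynomial of degree two, even in $x_3$, and $V>0$ is the Newtonian potential of $-\Delta F$, which is $O(|x|^{-1})$. The quadratic part of $P$ is nonnegative on $\Pi$, and $P<0$ on $\Lambda$.

Suppose that the quadratic part vanishes in some direction of $\Pi$. Then $P$ is affine on lines in that direction. So it is bounded above by a negative constant on a half-line starting in $\Lambda$. This contradicts $F\ge0$ on $\Pi$. Hence the quadratic part is nondegenerate.

By \cite[Theorem 1.4]{LMZ26}, a critical $\Z_2$ harmonic function with a nonempty smooth compact branching set, equal at infinity to $\pm q+O(|x|^\mu)$ with $q$ a nondegenerate quadratic form and $\mu<2$, is a Donaldson--Yan function. This applies to $f$.
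\end{proof}

\subsection{Asymptotic behavior}

\begin{proposition}\label{prop:rate}
Suppose that $\Lambda$ is unbounded, and put $q=x_2^2-x_3^2$. After a Euclidean motion preserving $\Pi$ and multiplication by a positive constant, $F$ is even in $x_2$, $\partial_1F\le0$, the coordinate $x_1$ is bounded below on $\Lambda$, and
\[
|F-q|\le C(1+|x|)^{5/4}.
\]
\end{proposition}

\begin{proof}
The convex set $\Lambda$ contains a ray, which we take in the direction $e_1$. Each scale-down limit of $F$ is even in $x_3$, nonnegative on $\Pi$ and zero at $e_1$. It is therefore a positive multiple of $q$.

On $\Pi$ the function $F$ is convex and vanishes on the ray, so $\partial_1F\le0$ there. In each half-space, $(\partial_1F)^+$ is subharmonic, vanishes on the boundary and is $o(|x|)$. Hence $\partial_1F\le0$ everywhere.

Any ray in $\Lambda$ points along a zero of $q$. A ray in the direction $-e_1$ would give $\partial_1F\equiv0$, which we have excluded. So $x_1$ is bounded below on $\Lambda$.

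The limits of $-\partial_1F$ in \eqref{eq:affine} are nonnegative affine functions, hence constants. Therefore $m(\partial_1F;2r)/m(\partial_1F;r)\to1$, and $|\partial_1F|\le C(1+|x|)^{1/4}$.

Let $\mu=-\Delta F$. Choose $0\le\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\chi_s(x)=\chi((x-se_1)/R)$. For $|s|\le4R$ and $R\geq 1$,
\[
\Bigl|\frac d{ds}\int\chi_s\,d\mu\Bigr|=\Bigl|\int\partial_1F\,\Delta\chi_s\Bigr|\le CR^{5/4}.
\]
For large $R$ the integral $\int\chi_s\,d\mu$ vanishes at $s=-4R$. Thus $\mu(B_R)\le CR^{9/4}$.

With $\Gamma(x)=1/(4\pi|x|)$, define
\[
V(x)=\int\Bigl(\Gamma(x-y)-\mathbf 1_{\{|y|>1\}}\bigl(\Gamma(y)-x\cdot\nabla\Gamma(y)\bigr)\Bigr)\,d\mu(y).
\]
The integrand is $O(|x|^2|y|^{-3})$ for $|y|>\max\{1,2|x|\}$. Summing over dyadic annuli shows that the mean of $|V|$ over $B_R$ is $O(R^{5/4})$. So $F-V$ is a harmonic polynomial of degree at most two. Its quadratic part is nonzero because $m(F;2r)/m(F;r)\to4$. That part is thus a positive multiple of $q$, and we normalize it to be $q$. The pointwise bound follows because $|F-q|$ is subharmonic.

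Finally, apply Proposition~\ref{prop:reflect} with $l=2$. The linear part of the reflection preserves $q$, so the mirror is $\{x_2=c\}$. We translate it to $\{x_2=0\}$.
\end{proof}

We now recall the parabolic model. Zhou \cite[Section 4]{Zho26} constructs a nondegenerate $\Z_2$ harmonic function $f_1$ of quadratic growth, branched along $\{x_3=0,\ 2x_1=x_2^2\}$. He shows that as $R\to\infty$,
\[
f_1(Ry)=\pm\tfrac12\bigl(R^2(y_3^2-y_2^2)+Ry_1\log R+O(R)\bigr),
\]
locally uniformly for $y$ outside the ray $\{(t,0,0):t\ge0\}$.

Our results apply to $2f_1$, which is already in the position of Proposition~\ref{prop:rate}. Let $G$ be the corresponding solution of the thin obstacle problem, so that $|G|=2|f_1|$. For $b>0$ and $s\in\R$ put
\[
G_{b,s}(x)=b^2G\bigl((x-se_1)/b\bigr).
\]
Fix the two points $y^0=(0,1,0)$ and $y^1=(1,1,0)$. For bounded $\sigma$ and $b/R\to0$, Zhou's expansion gives
\begin{equation}\label{eq:model}
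(G_{b,\sigma R}-q)(Ry)=-Rb\log(R/b)\,\bigl(y_1-\sigma+o(1)\bigr),\qquad y\in\{y^0,y^1\}.
\end{equation}

\begin{lemma}\label{lem:aff}
Let $R_j\to\infty$. Suppose either that $G^j=q$, or that $G^j=G_{b_j,s_j}$ with $b_j=o(R_j)$ and $s_j=O(R_j)$. If $D_j=F-G^j\not\equiv0$ for all $j$, then a subsequence of $D_j(R_j\,\cdot)/m(D_j;R_j)$ converges, locally uniformly off the $x_1$-axis, to a nonzero function $c_0+c_1y_1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rate}, both $r^{-2}F(r\,\cdot)$ and $r^{-2}G^j(r\,\cdot)$ tend to $q$ on $B_2$ as $j\to\infty$, uniformly in $r\ge R_j$. So for large $j$, the function $D_j$ satisfies $(T_{3/2})$ at $(0,r)$ for every $r\ge R_j$. Each $D_j$ is $O(|x|^{5/4})$ and is not identically zero. Hence $m(D_j;2r)<2^{3/2}m(D_j;r)$ for all $r\ge R_j$, and in particular $m(D_j;R_j)>0$.

By Lemma~\ref{lem:diff}, a subsequence converges to a nonzero entire harmonic function that is $O(|y|^{3/2})$. It is affine, and it is even in $y_2$ and $y_3$.
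\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nondegeneracy is Lemma~\ref{lem:nondeg}. By Section 3.2 and Proposition~\ref{prop:ellipse}, only the situation of Proposition~\ref{prop:rate} remains. We show that then $F=G_{b,s}$ for some $b$ and $s$.

\medskip\noindent\textbf{Step 1: the linear term.}
We have $F\ne q$, and the limits of $F-q$ in Lemma~\ref{lem:aff} satisfy $c_1\le0$. Suppose that $c_1=0$ for all of them. Then they equal $\pm1$, and by continuity in $R$ the sign is always the same. By \eqref{eq:thin}, either $F\ge q$ or $F\le q$. In the first case $\Lambda$ lies in the $x_1$-axis, contrary to Corollary~\ref{cor:signorini}. In the second case $\Lambda$ contains the axis, contrary to Proposition~\ref{prop:rate}.

So there are $R_j\to\infty$ such that, with $m_j=m(F-q;R_j)$,
\[
(F-q)(R_jy)/m_j\to c_0+c_1y_1,\qquad c_1<0 .
\]

\medskip\noindent\textbf{Step 2: matching with a parabola.}
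Since $m_j=o(R_j^2)$, we can choose $b_j=o(R_j)$ with $R_jb_j\log(R_j/b_j)=m_j$. By \eqref{eq:model}, for $y\in\{y^0,y^1\}$,
\[
(F-G_{tb_j,\sigma R_j})(R_jy)/m_j\longrightarrow c_0+c_1y_1+t(y_1-\sigma),
\]
locally uniformly in $(t,\sigma)\in(0,\infty)\times\R$. The limiting map
\[
(t,\sigma)\mapsto(c_0-t\sigma,\ c_0-t\sigma+c_1+t)
\]
has a nondegenerate zero at $t=-c_1$, $\sigma=-c_0/c_1$. By degree theory there are $(t_j,\sigma_j)$ converging to this point such that $D_j=F-G_{t_jb_j,\sigma_jR_j}$ vanishes at both $R_jy^0$ and $R_jy^1$.

A nonzero affine function of $y_1$ cannot vanish at both $y^0$ and $y^1$. By Lemma~\ref{lem:aff}, $D_j\equiv0$ for large $j$. This is case 4.
\end{proof}

\section{Nonplanar Branching Sets}

We obtain the examples of Theorem~\ref{thm:examples} from harmonic maps into a tree with two vertices.

\subsection{Construction}

Let $\mathbb T$ be the segment $[-1,1]$ with two half-lines attached at each end. Call a function $F$ \emph{admissible} if it is even in $x_2$ and in $x_3$, and
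\[
F\ge-1\ \text{ on }\{x_3=0\},\qquad F\le1\ \text{ on }\{x_2=0\}.
\]
An admissible function lifts to a map into $\mathbb T$ with the same energy. Where $F<-1$ we choose the half-line by the sign of $x_3$, and where $F>1$ we choose it by the sign of $x_2$.

We use the following facts from \cite{GS92}. The Dirichlet problem for maps into $\mathbb T$ has a unique minimizer. Minimizers satisfy an interior Lipschitz estimate, and the distance between two of them is subharmonic. A locally uniform limit of minimizers is a minimizer, and the energies converge locally.

For admissible boundary values, uniqueness shows that the minimizer is equivariant under the two reflections. Its projection to $\R$ is then admissible. The lift of the projection has the same energy, so it is the minimizer. We identify the minimizer with this function $F$.

Let $S(x)=(-x_1,x_3,x_2)$. All our boundary values satisfy $F\circ S=-F$. So does the minimizer, and hence $F(0)=0$. Let $H(r)^2$ be the mean of $F^2$ over $\partial B_r$, and put
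\[
E(r)=\int_{B_r}|\nabla F|^2,\qquad n(r)=\frac{E(r)}{4\pi rH(r)^2},\qquad\hat n(r)=\frac{rH'(r)}{H(r)} .
\]
The variational formulas of \cite{GS92} give $1\le n\le\hat n$ and $rE'=E+2r\int_{\partial B_r}(\partial_rF)^2$. By the Cauchy--Schwarz inequality, $rn'\ge2\hat n(\hat n-n)\ge2(\hat n-n)$. Therefore, if $n(1)\le\alpha\le2$,
\begin{equation}\label{eq:doubling}
H(r')\le2(r'/r)^\alpha H(r)\qquad(0<r\le r'\le1).
\end{equation}

Let $q=x_2^2-x_3^2$. The quadratic form $\int_{\Sph}(|\nabla\psi|^2-6\psi^2)$ is negative at $\psi=x_1$. Points have zero capacity, so it is also negative at $x_1\chi(x_1)$ for a suitable smooth even function $\chi$ that vanishes near $\pm1$. On $\Sph$ put
\[
\psi_\varepsilon=q-\varepsilon x_1\chi(x_1),\qquad0\le\varepsilon\le\varepsilon_0 .
\]
For small $\varepsilon_0$ we have $\psi_\varepsilon\ge0$ on $\{x_3=0\}$ and $\psi_\varepsilon\le0$ on $\{x_2=0\}$. Write the Rayleigh quotient of $\psi_\varepsilon$ as $\alpha_\varepsilon(\alpha_\varepsilon+1)$. Since $q$ has eigenvalue $6$, we have $\alpha_0=2$, and $\alpha_\varepsilon<2$ for $\varepsilon>0$.

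Let $F_{K,\varepsilon}$ be the minimizer on $B_1$ with boundary values $K\psi_\varepsilon$. The homogeneous extension of degree $\alpha_\varepsilon$ is admissible, and comparison with it gives $n(1)\le\alpha_\varepsilon$.

For large $K$ there is a unique $r=r(K,\varepsilon)$ with $H(r)=1$, and $r\le CK^{-1/2}$ by \eqref{eq:doubling}. The number $\nu(K,\varepsilon)=n(r(K,\varepsilon))$ depends continuously on $\varepsilon$. Also $\nu(K,0)=2$, because $F_{K,0}=Kq$.

Let $K_j\to\infty$ and $\varepsilon_j\in[0,\varepsilon_0]$. By \eqref{eq:doubling}, a subsequence of $F_{K_j,\varepsilon_j}(r(K_j,\varepsilon_j)\,\cdot)$ converges to an entire minimizer $F$. It has at most quadratic growth, and satisfies $H(1)=1$ and $n(1)=\lim\nu(K_j,\varepsilon_j)$.

\begin{lemma}\label{lem:smooth}
If $n(1)<2$, then $\pm dF$ is a nondegenerate $\Z_2$ harmonic $1$-form of at most linear growth. Its branching set is smooth and lies in no plane.
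\end{lemma}

\begin{proof}
Put $\Lambda_-=\{x_3=0,\ F=-1\}$ and $\Lambda_+=S\Lambda_-$. These closed sets are disjoint and miss the origin. Outside them, the map locally takes values in a geodesic, so $F$ is harmonic. If they were empty, the symmetries would give $F=cq+c'x_1$. Admissibility would force $c'=0$, and then $n\equiv2$. So both sets are nonempty.

Near $\Lambda_-$, the function $F+1$ solves the thin obstacle problem. Let $p$ lie on the boundary $\partial\Lambda_-$ of $\Lambda_-$ in its plane. Then $\nabla F(p)=0$. The frequency of the map centred at $p$ is nondecreasing, and it is at most $2$ by the growth bound.

Suppose that its limit at $p$ equals $2$. Then it is constant, and $(x-p)\cdot\nabla F=2(F+1)$. By symmetry $(x-Sp)\cdot\nabla F=2(F-1)$. Subtracting gives $(Sp-p)\cdot\nabla F\equiv4$, contrary to $\nabla F(p)=0$.

So the frequency at $p$ is less than $2$. A free boundary point of the thin obstacle problem with frequency less than $2$ has frequency $3/2$ \cite{ACS08}, and the free boundary is real analytic near it \cite{KPS15}. Thus $\Sigma=\partial\Lambda_-\cup\partial\Lambda_+$ is a smooth curve. Across the interior of $\Lambda_\pm$, the function $F\mp1$ continues harmonically by odd reflection. Hence $\pm dF$ is a nondegenerate $\Z_2$ harmonic $1$-form branched along $\Sigma$. The Lipschitz estimate gives linear growth.

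The curve $\partial\Lambda_-$ is properly embedded and misses the origin. So it contains a point $(a,b,0)$ with $ab\ne0$. Then $\Sigma$ contains the four points $(a,\pm b,0)$ and $(-a,0,\pm b)$, which are not coplanar.
\end{proof}

\subsection{Scale-down limits}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
First take $\varepsilon_j=\varepsilon_0$. Any limit $F$ has $n(1)\le\alpha_{\varepsilon_0}<2$, and it is $O(|x|^{\alpha_{\varepsilon_0}})$ by \eqref{eq:doubling}. By Lemma~\ref{lem:smooth}, the results of Section 2 apply to $v=\pm dF$, and $\gamma<1$. Since $\Sigma$ is not a line, $\gamma>1/2$. By Proposition~\ref{prop:cones}, all scale-down limits of $v$ are four-ray cones. This gives the first example.

The same proposition gives $\gamma<0.95$. As $n$ is nondecreasing and $n\le\hat n$, it follows that $n(1)\le1+\gamma<1.95$. This holds for every limit, so $\nu(K,\varepsilon_0)<1.96$ for all large $K$. By the intermediate value theorem we can choose $K_j\to\infty$ and $\varepsilon_j$ with $\nu(K_j,\varepsilon_j)=1.96$.

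Let $F'$ be a corresponding limit, and put $v'=\pm dF'$. Lemma~\ref{lem:smooth} applies again. Now $\gamma\ge0.96$, so $\gamma=1$ and the scale-down limits of $v'$ are linear.

On the quadrant $\{x_2>0,\ x_3>0\}$, a scale-down limit of $F'$ is therefore a harmonic quadratic form that is odd under $S$. Such a form equals $aq+bx_1(x_2+x_3)$. It is nonnegative on $\{x_3=0,\ x_2>0\}$, so $b=0$. This gives the second example.
\end{proof}

\begin{thebibliography}{HWZ24}

\bibitem[ACS08]{ACS08} I. Athanasopoulos, L. Caffarelli and S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008).

\bibitem[CH24]{CH24} J. Chen and S. He, \emph{On the existence and rigidity of critical $\Z_2$ eigenvalues}, preprint, 2024.

\bibitem[CM97]{CM97} T. Colding and W. Minicozzi, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem[CTV05]{CTV05} M. Conti, S. Terracini and G. Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. 54 (2005).

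\bibitem[Don21]{Don21} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. 72 (2021).

\bibitem[Don25]{Don25} S. Donaldson, \emph{Twistor construction of some multivalued harmonic functions on $\R^3$}, preprint, 2025.

\bibitem[EFW25]{EFW25} S. Eberle, A. Figalli and G. Weiss, \emph{Complete classification of global solutions to the obstacle problem}, Ann. of Math. 201 (2025).

\bibitem[EY23]{EY23} S. Eberle and H. Yu, \emph{Compact contact sets of sub-quadratic solutions to the thin obstacle problem}, arXiv:2304.03939.

\bibitem[GS92]{GS92} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem[He23]{He23} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, Geom. Funct. Anal. 33 (2023).

\bibitem[HHS26]{HHS26} A. Haydys, S. He and W. A. Salm, \emph{Deformation rigidity for $\Z/2$ eigensections}, arXiv:2604.17044.

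\bibitem[HHT10]{HHT10} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, \emph{On spectral minimal partitions: the case of the sphere}, in Around the Research of Vladimir Maz'ya III, Springer, 2010.

\bibitem[HWZ24]{HWZ24} S. He, R. Wentworth and B. Zhang, \emph{$\Z/2$ harmonic $1$-forms, $\R$-trees, and the Morgan--Shalen compactification}, preprint, 2024.

\bibitem[IJO16]{IJO16} Y. Imagi, D. Joyce and J. Oliveira dos Santos, \emph{Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\mathbb C^m$}, Duke Math. J. 165 (2016).

\bibitem[Joy01]{Joy01} D. Joyce, \emph{Constructing special Lagrangian $m$-folds in $\mathbb C^m$ by evolving quadrics}, Math. Ann. 320 (2001).

\bibitem[KPS15]{KPS15} H. Koch, A. Petrosyan and W. Shi, \emph{Higher regularity of the free boundary in the elliptic Signorini problem}, Nonlinear Anal. 126 (2015).

\bibitem[Li97]{Li97} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997).

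\bibitem[LMZ26]{LMZ26} Y. Li, P. Mashayekhi and Y. Zhang, \emph{Characterisation of some multivalued harmonic functions on $\R^n$}, arXiv:2608.15722.

\bibitem[MR91]{MR91} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991.

\bibitem[Nad96]{Nad96} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996).

\bibitem[Sim83]{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[Tau14]{Tau14} C. Taubes, \emph{The zero loci of $\Z/2$ harmonic spinors in dimension 2, 3 and 4}, arXiv:1407.6206.

\bibitem[TW20]{TW20} C. Taubes and Y. Wu, \emph{Examples of singularity models for $\Z/2$ harmonic $1$-forms and spinors in dimension 3}, 2020.

\bibitem[Yan25]{Yan25} D. Yan, \emph{A construction of non-degenerate $\Z_2$-harmonic functions on $\R^n$}, preprint, 2025.

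\bibitem[Zho26]{Zho26} Y. Zhou, \emph{Constructions and rigidity of nondegenerate $\Z_2$ harmonic functions with quadric branching sets}, arXiv:2608.14040.

\end{thebibliography}

\end{document}
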